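\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{{\bf Remark}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\infldim}{\mathrm{infldim}}
\newcommand{\rotdim}{\mathrm{rotdim}}

\begin{document}

\title{Existence, regularity and dimension of inflated maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nayatani associated two mutually dual problems with a compact manifold carrying a volume element and a Riemannian metric: to maximize the variance of a short map into $l^2$, and to maximize the first eigenvalue of the Bakry-\'Emery Laplacian.
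We prove that there is never a duality gap, and that a Nadirashvili-type theorem always holds, with a Lipschitz map and a measure-valued metric.
In every dimension $n\geq 2$ there are smooth data for which no optimal map is differentiable and no optimal metric is absolutely continuous.
On a surface, an optimal map exists in a Euclidean space whose dimension depends only on the topology. We find the best such dimension when the Euler characteristic is at least $-3$.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we settle the existence question for a dual pair of optimization problems introduced by Nayatani \cite{Nayatani}.
The data are a compact manifold $M$, a smooth volume element $d\mu$ of total volume one, and a Riemannian metric $h$.
All manifolds are connected and without boundary, and they need not be orientable.

The first problem asks for a smooth map $\varphi\colon M\to l^2$ which is \emph{short}, that is, $\varphi^*h_{l^2}\leq h$, and has the largest possible variance.
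The supremum of the variance is denoted by $\Var(d\mu,h)$, and a maximizer is called an \emph{inflated map}.
The second problem asks for a smooth positive semidefinite metric $g^*$ on $T^*M$ with $\int_M g^{ij}h_{ij}\,d\mu=1$ which maximizes the first eigenvalue of the Bakry-\'Emery Laplacian $-\Delta_{(d\mu,g^*)}$.
This supremum is denoted by $\Lambda_1(d\mu,h)$.
Both problems are modeled on those of G\"oring-Helmberg-Wappler \cite{GHW1,GHW2} for finite graphs; see also \cite{SBXD}.

Nayatani proved the weak duality inequality $\Var(d\mu,h)\leq 1/\Lambda_1(d\mu,h)$ and solved the problems for flat two-tori and for left-invariant metrics on $\mathrm{SU}(2)$.
His main theorem is an analogue of Nadirashvili's minimal surface theorem \cite{Nadirashvili96, ElSoufiIlias}: \emph{if} the second problem has a smooth positive definite solution, then some first eigenfunctions of that solution form an inflated isometric immersion into a Euclidean space.
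He left open the existence of solutions for a general pair $(d\mu,h)$.

Our main result, Theorem \ref{main}, makes no assumption on $(d\mu,h)$.
It states that
$$
\Var(d\mu,h)=\frac{1}{\Lambda_1(d\mu,h)},
$$
and that the two values are attained by a $1$-Lipschitz map $\varphi$ and by a metric $G$ whose coefficients are measures.
For any such solutions, $\varphi$ consists of first eigenfunctions of $G$ and is isometric in all the directions in which $G$ does not vanish.
Nayatani's theorem is the special case where $G$ is smooth and positive definite (Corollary \ref{elliptic}).

One would like to have smooth solutions, and on the circle they are indeed smooth (Corollary \ref{circle}).
In every dimension $n\geq 2$, however, we construct a smooth pair $(d\mu,h)$ for which no optimal map is everywhere differentiable and every optimal metric has a nonzero singular part (Theorem \ref{counterexample}).
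So the problems in their original form may both be unsolvable.
In the main theorem, Lipschitz maps cannot be replaced by $C^1$-maps, and measures cannot be replaced by integrable tensors.

There remains the question of how many eigenfunctions are needed.
The \emph{inflation dimension} $\infldim(M)$ is the least $N$ such that every pair $(d\mu,h)$ admits a (Lipschitz) inflated map into $\R^N$.
We show that it is the supremum of the rotational dimensions of the graphs embedded in $M$ (Theorem \ref{graph}).
It is infinite if $\dim M\geq 3$ and finite for every surface.
Its values for $S^2$, $\R P^2$, $T^2$ and the Klein bottle are $3$, $5$, $6$ and $5$, and it equals $5-\chi(M)$ if $-3\leq\chi(M)\leq -1$ (Corollary \ref{values}).
We do not determine it for $\chi(M)\leq -4$, nor do we decide whether a single pair in dimension $n\geq3$ can require infinitely many eigenfunctions.

Let us mention related work and the origin of some of our tools.
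For a target $\R^N$ with $N$ fixed, Lipschitz maximizers of the variance exist by the Ascoli-Arzel\`a theorem \cite{AriasCastroPelletier, NakajimaShioya}; this gives no information on the eigenvalue problem.
For measures on Euclidean space, the eigenvalue problem was studied by Cui-Tong-Zahm \cite{CuiTongZahm}, and a variant on the flat torus by Leli\`evre et al.\ \cite{LPRSS}.
Measure-valued coefficients and differentials with respect to a measure come from the mass optimization theory of Bouchitt\'e, Buttazzo and Seppecher \cite{BBS, BouchitteButtazzo}.
Our separation argument is a constrained version of the one in \cite{ElSoufiIlias, Nayatani}.
Controlling the dimension of approximate eigenmaps by multiplicity bounds is familiar from conformal eigenvalue maximization \cite{Petrides}, and degenerating a manifold to a graph is an idea of Colin de Verdi\`ere \cite{CdV86, CdV87}.

\medskip
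The plan of the paper is the following.
Section 1 collects facts on short maps, generalized metrics and multiplicities.
In Section 2 we state the relaxed problems and analyze the equality case of weak duality.
Section 3 contains the examples without regular solutions.
The main theorem is proved in Section 4, which does not depend on Section 3.
Section 5 treats the inflation dimension.

\medskip\noindent
{\bf Convention.}\quad
As in \cite{Nayatani}, an asterisk marks a metric on $T^*M$, and $(g^*,k)=g^{ij}k_{ij}$.
From now on a short map, and in particular an inflated map, is only required to be Lipschitz.

\section{Preliminaries}

Let $(M,d\mu,h)$ be as above and let $n=\dim M$.

\subsection{Short maps}
A map $\varphi=(u_i)\colon M\to l^2$ is \emph{short} if it is $1$-Lipschitz for the distance of $h$.
Equivalently, after modification on a null set, $\varphi\in L^2(M;l^2)$, each $u_i$ lies in $H^1(M)$, and
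$\varphi^*h_{l^2}:=\sum_i du_i\otimes du_i\leq h$ almost everywhere.
We set
$$
\var(\varphi)=\frac12\int_M\int_M\|\varphi(p)-\varphi(q)\|^2\,d\mu(p)\,d\mu(q).
$$
We call $\varphi$ \emph{centered} if $\int_M\varphi\,d\mu=0$. In that case $\var(\varphi)=\int_M\|\varphi\|^2d\mu$.

\begin{Lemma}\label{smoothing}
Every short map is the limit, uniformly and in $H^1(M;l^2)$, of smooth short maps.
\end{Lemma}

\begin{proof}
Projecting to the first $N$ coordinates and letting $N\to\infty$, we reduce to a map $\varphi$ into $\R^N$.
Let $P_t$ be the heat semigroup of $h$, and let $\mathrm{Ric}_h\geq -Kh$.
The estimate $|dP_tu|\leq e^{Kt}P_t|du|$ (see \cite[Chapter 3]{BGL}), applied to $u=\langle\varphi,e\rangle$ for all unit vectors $e$, shows that $e^{-Kt}P_t\varphi$ is short.
Now let $t\to0$.
\end{proof}

\subsection{Generalized metrics}

\begin{Definition}
A \emph{generalized metric} is a nonzero linear functional $k\mapsto\langle G,k\rangle$ on the continuous symmetric covariant $2$-tensors which is nonnegative on the positive semidefinite ones.
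Its \emph{first eigenvalue} is
$$
\lambda_1(G)=\inf\bigl\{\langle G,du\otimes du\rangle/\var(u) \bigm| u\in C^\infty(M)\ \mbox{nonconstant}\bigr\}.
$$
\end{Definition}

By the Riesz theorem, $\langle G,k\rangle=\int_M(g^*,k)\,d\nu$, where $\nu$ is a finite positive measure and $g^*$ is a Borel field of positive semidefinite metrics on $T^*M$ with $(g^*,h)=1$.
We call $G$ \emph{absolutely continuous} if $\nu$ is so with respect to $d\mu$.
The subspace $R_p=g^*(T_p^*M)\subset T_pM$, defined for $\nu$-almost every $p$, is the \emph{range} of $G$ at $p$.

A smooth $g^*$ is identified with the generalized metric $g^*d\mu$. Its first eigenvalue is then the quantity $\lambda_1(d\mu,g^*)$ of \cite{Nayatani}.
The generalized metrics with $\langle G,h\rangle=1$ form a weak-$*$ compact set.
On this set $\lambda_1$ is upper semicontinuous, being an infimum of continuous linear functions.

Let $L^2(G)$ be the Hilbert space of $l^2$-valued Borel one-forms $\alpha$ with $\int_M\|\alpha\|_{g^*}^2d\nu<\infty$, modulo those of norm zero.
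An element of $L^2(G)$ is determined by its restrictions $R_p\to l^2$ for $\nu$-almost every $p$.

\subsection{Multiplicity}
Let $m(M)$ be the supremum of the multiplicity of the first nonzero eigenvalue of $-\Delta_{(d\mu,g^*)}$, over all smooth $d\mu$ and all smooth positive definite $g^*$.
Clearly $m(S^1)=2$.
If $d\mu=f^2d\mu_g$, multiplication by $f$ conjugates $-\Delta_{(d\mu,g^*)}$ to the Schr\"odinger operator $-\Delta_g+(\Delta_gf)/f$.
The known bounds for the multiplicity of the second eigenvalue of a Schr\"odinger operator on a compact surface therefore give
\begin{equation}\label{mult}
m(M)\leq
\begin{cases}
3, & M=S^2\quad\mbox{\cite{Cheng}},\\
5, & M=\R P^2\quad\mbox{\cite{Besson}},\\
6, & M=T^2\quad\mbox{\cite{Besson}},\\
5, & M\mbox{ the Klein bottle}\quad\mbox{\cite{CdV87, Nadirashvili88}},\\
5-\chi(M), & \chi(M)<0\quad\mbox{\cite{Sevennec}}.
\end{cases}
\end{equation}

\section{Problems}

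\subsection{Relaxed problems}

\begin{Problem}\label{primal}
Maximize $\var(\varphi)$ among the centered short maps $\varphi\colon M\to l^2$.
\end{Problem}

\begin{Problem}\label{dual}
Maximize $\lambda_1(G)/\langle G,h\rangle$ among the generalized metrics $G$.
\end{Problem}

A solution to Problem \ref{primal} is called an \emph{inflated map}.
By Lemma \ref{smoothing}, the supremum in Problem \ref{primal} is $\Var(d\mu,h)$.
We keep the symbol $\Lambda_1(d\mu,h)$ for the supremum in Problem \ref{dual} over \emph{smooth} $G$.

\subsection{Weak duality and its equality case}

\begin{Proposition}\label{equality}
Let $\varphi=(u_i)$ be a centered short map, $G$ a generalized metric, and $\lambda=\lambda_1(G)$. Then
\begin{equation}\label{weak}
\lambda\,\var(\varphi)\leq\langle G,h\rangle .
\end{equation}
If equality holds, then $\varphi$ and $G$ solve Problems \ref{primal} and \ref{dual}, and there is $d_G\varphi=(d_Gu_i)\in L^2(G)$ with the following properties.
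\begin{enumerate}
\item[(i)] If smooth short maps $\varphi_k$ converge uniformly to $\varphi$, then $d\varphi_k\to d_G\varphi$ in $L^2(G)$.
Moreover $d_G\varphi=d\varphi$ on $R_p$, almost everywhere for the absolutely continuous part of $\nu$.
\item[(ii)] The $u_i$ are first eigenfunctions of $G$, in the sense that $\int_M|d_Gu_i|^2_{g^*}d\nu=\lambda\int_Mu_i^2d\mu$ and
$$
\int_M g^*(d_Gu_i,dv)\,d\nu=\lambda\int_M u_iv\,d\mu,\quad v\in C^\infty(M).
$$
\item[(iii)] The linear map $d_G\varphi\colon (R_p,h)\to l^2$ is isometric for $\nu$-almost every $p$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The quadratic form $Q(\psi)=\langle G,\psi^*h_{l^2}\rangle-\lambda\,\var(\psi)$ is nonnegative on smooth maps into $l^2$.
For $\varphi_k$ as in (i), which exist by Lemma \ref{smoothing}, we have
$$
0\leq Q(\varphi_k)\leq\langle G,h\rangle-\lambda\,\var(\varphi_k).
$$
Letting $k\to\infty$ gives \eqref{weak}. It follows that a pair attaining equality is optimal.

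Assume that equality holds. Then $Q(\varphi_k)\to0$.
As $Q^{1/2}$ is a seminorm, $Q(\varphi_k-\varphi_l)\to0$ as $k,l\to\infty$.
Also $\var(\varphi_k-\varphi_l)\to0$, so $d\varphi_k$ is a Cauchy sequence in $L^2(G)$.
Interlacing two sequences shows that the limit $d_G\varphi$ does not depend on the sequence.
By Lemma \ref{smoothing} we may choose one with $d\varphi_k\to d\varphi$ $\mu$-almost everywhere. This proves (i).

The value of $Q$ on each component of $\varphi_k$ tends to zero, and the Cauchy-Schwarz inequality gives $Q(\varphi_k,\psi)\to0$ for every smooth $\psi$. This proves (ii).

Along a subsequence, $d\varphi_k|_{R_p}\to d_G\varphi$ for $\nu$-almost every $p$.
Hence $d_G\varphi$ is nonexpanding on $R_p$, and $\|d_G\varphi\|^2_{g^*}\leq(g^*,h)=1$.
By (ii), $\int_M\|d_G\varphi\|_{g^*}^2d\nu=\lambda\,\var(\varphi)=\nu(M)$, so $\|d_G\varphi\|^2_{g^*}=1$ $\nu$-almost everywhere.
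Since $g^*$ is a positive definite element of $S^2R_p$, this forces (iii).
\end{proof}

\section{Examples}\label{examples}

The aim of this section is to prove the following.

\begin{Theorem}\label{counterexample}
For every $n\geq2$ there is a compact $n$-manifold with a smooth volume element $d\mu$ and a smooth Riemannian metric $h$ such that
\begin{enumerate}
\item[(i)] no inflated map is everywhere differentiable, and
\item[(ii)] no solution to Problem \ref{dual} is absolutely continuous.
\end{enumerate}
For $n=2$ the inflated map of our example is unique up to congruence and takes values in $\R^3$.
\end{Theorem}

We start from a double covering of the round sphere, remove small disks, and close the holes with two kinds of surfaces of revolution.
The first kind is folded along a circle, and the second carries a metric with a part concentrated on a circle.
We do not normalize the total volume in the construction, since $d\mu$ and $G$ can be divided by the same constant at the end.

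\subsection{A double covering of the sphere}
Let $S^2\subset\R^3$ be the unit sphere, with metric $h_0$, area element $dA$ and coordinate functions $x_1,x_2,x_3$.
For small $\delta>0$, let $Z\subset S^2$ be maximal among the $\delta$-separated sets invariant under $x\mapsto -x$.
Since $Z$ has an even number of points, there is a connected double covering $\pi\colon\widetilde S\to S^2\setminus Z$ which is nontrivial around each of them.

\begin{Lemma}\label{cover}
If $\delta$ is small, then $\int|du|^2dA\geq6\int u^2dA$ for every $u\in H^1(\widetilde S)$ orthogonal to $1,x_1,x_2,x_3$.
\end{Lemma}

\begin{proof}
We may treat separately the even and the odd part of $u$ under the deck transformation.
An even function descends to $H^1(S^2\setminus Z)=H^1(S^2)$, and the spectrum of $S^2$ begins with $0,2,6$.

Let $u$ be odd. In polar coordinates $(r,\theta)$, $r<\delta$, around $p\in Z$, we have $u(r,\theta+2\pi)=-u(r,\theta)$, and hence $\int u_\theta^2\,d\theta\geq\frac14\int u^2d\theta$.
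Thus $\int|du|^2\geq(4\delta^2)^{-1}\int u^2$ over the preimage of the ball $B(p,\delta)$.
These balls cover $S^2$ by the maximality of $Z$, and their overlap is bounded by an absolute constant.
Summing over $p$ proves the claim for small $\delta$.
\end{proof}

Fix such a $\delta$ and a point $q\notin Z$.
For small $\varepsilon>0$, let $\Omega\subset\widetilde S$ be the preimage of the complement of the open $\varepsilon$-disks around the points of $Z\cup\{q\}$.
It has one boundary circle for each point of $Z$, and two for $q$.
On $\Omega$ we set
$$
\varphi=\pi,\qquad h=h_0,\qquad d\mu=dA,\qquad G=\tfrac12h_0^*\,dA .
$$

\subsection{Ends of revolution}
For each boundary circle, rotate $\R^3=\C\times\R$ so that the center of the corresponding disk is $(0,1)$, and use the height $z$ and the angle $\theta$ as coordinates.
The angle has period $4\pi$ for a point of $Z$ and $2\pi$ for $q$.
The circle is $\{z=z_0\}$, where $z_0=\cos\varepsilon$.
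Put
$$
F_0=\frac{1-z^2}{2},\qquad W_0=\frac{\sqrt{1-z^2}}{2},\qquad t_0=\frac{\sqrt{1-z^2}}{z}.
$$

An \emph{end} is an annulus $\{z_0\leq z<z_1\}$ attached along this circle, together with smooth functions $F,W,t$ of $z$ which agree with $F_0,W_0,t_0$ near $z_0$ and satisfy
\begin{equation}\label{end}
F'<0,\quad \lim_{z\to z_1}F=0,\quad W'\leq0,\quad t>0,\quad t'=-\frac{W}{z^2F}.
\end{equation}
On an end we set $a=zt$, $m=-F'/z>0$, $w=-W'/(z^2t)\geq0$, and
$$
\varphi=(ae^{i\theta},z),\qquad d\mu=m\,dz\,d\theta,\qquad
G=(F\,\partial_z\otimes\partial_z+w\,\partial_\theta\otimes\partial_\theta)\,dz\,d\theta .
$$
The metric will be $h=(1+a'^2)dz^2+\rho^2d\theta^2$, where $\rho\geq a$, and $\rho=a$ on the support of $w$.
Thus $\varphi$ is short, and it is isometric on the range of $G$.
Near $z_0$ all these data coincide with those of the sphere.

We have $F'=-mz$ and $z(Fa')'-aF'=(Fz^2t')'=wza$. Therefore
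\begin{equation}\label{eigen}
\partial_z(F\,\partial_z\varphi)+w\,\partial_\theta^2\varphi=-m\varphi .
\end{equation}

\medskip\noindent
{\em The folds.}\quad
For a point of $Z$, take $z_1=1$, $F=F_0$ and $W=\eta W_0$, where $\eta$ is a nonincreasing cutoff function equal to $1$ near $z_0$ and to $0$ near $1$.
The last equation of \eqref{end} defines $t$. We have $t\geq t_0$, and $t$ is a constant $t_*>0$ near $z=1$.

Add the circle $\{z=1\}$ and identify $(1,\theta)$ with $(1,\theta+2\pi)$.
The result is a M\"obius band. Near its core we use the coordinates $(s,\theta)\sim(-s,\theta+2\pi)$, where $s=1-z$ for $s\geq0$.
In these coordinates $w=0$, $d\mu=ds\,d\theta$ and
\begin{equation}\label{fold}
\varphi=(1-|s|)(t_*e^{i\theta},1).
\end{equation}
Using a cutoff supported in this neighborhood, choose $\rho\geq a$ equal to $t_*$ near the core and to $a$ outside the neighborhood.
Near the core $h=(1+t_*^2)ds^2+t_*^2d\theta^2$, so $h$ and $d\mu$ are smooth on the band.

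\medskip\noindent
{\em The ring.}\quad
We join the two circles lying over $q$.
Fix $z_1\in(z_0,1)$, put $a_1=\sqrt{1-z_1^2}$, and choose $b>0$ with $2bz_1<W_0(z_1)$.
Let $b_-=b$ and $b_+=2b$.
For small $s\geq0$, and separately for small $s\leq0$, solve the system
\begin{equation}\label{chain}
\dot\gamma=\frac{\Phi}{|\Phi|},\quad\dot\Phi=-\gamma,\qquad
\gamma(0)=(a_1,z_1),\quad\Phi(\pm0)=(b_\pm,0)
\end{equation}
for $\gamma=(a(s),z(s))$ and $\Phi=(\Phi_1,\Phi_2)$.
The curve $\gamma$ has unit speed, is of class $C^{1,1}$, and is smooth for $s\neq0$.
We have $\dot\gamma(0)=(1,0)$ and $\ddot z(\pm0)=-z_1/b_\pm<0$.
The central part of the ring is the cylinder with coordinates $(s,\theta)$ and with
\begin{equation}\label{ring}
\varphi=(a(s)e^{i\theta},z(s)),\qquad d\mu=ds\,d\theta,\qquad
G=|\Phi|\,\partial_s\otimes\partial_s\,ds\,d\theta+G_{\mathrm{sing}},
\end{equation}
where
$$
\langle G_{\mathrm{sing}},k\rangle=\frac{b}{a_1}\int_{\{s=0\}}k(\partial_\theta,\partial_\theta)\,d\theta .
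$$
The jump of $\Phi$ at $s=0$ is $(b,0)$. Hence, in the sense of distributions,
\begin{equation}\label{eigenring}
\partial_s(|\Phi|\,\partial_s\varphi)+\frac{b}{a_1}\,\delta_0(s)\,\partial_\theta^2\varphi=-\varphi .
\end{equation}

On each of the two branches $\pm s>0$ we can use $z$ as a coordinate.
The quantity $z\Phi_1-a\Phi_2$ is constant there, by \eqref{chain}.
It follows that on the branch the data \eqref{ring} have the form prescribed for an end, with $t=a/z$ and with $F$, $W$ equal to
$$
\widehat F=|\Phi_2|,\qquad \widehat W=\pm z_1b_\pm .
$$
Note that $\widehat F$ is comparable to $\sqrt{z_1-z}$, so that $1/\widehat F$ is integrable. Also $\widehat F<F_0$ and $\widehat W<W_0$ near $z_1$.

We extend each branch down to $z_0$.
Fix a nonzero smooth function $\beta\geq0$ with compact support in $(z_0,z_1)$.
For small $\tau>0$, let $\eta$ be a nonincreasing cutoff function equal to $1$ for $z\leq z_1-\tau$ and to $0$ near $z_1$. Put
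$$
F=\eta F_0+(1-\eta)\widehat F,\qquad W=\eta W_0+(1-\eta)\widehat W+\kappa\beta .
$$
Then $F'<0$, and $W'\leq0$ if $|\kappa|$ is small, because $W_0'<0$.
On $[z_1-\tau,z_1)$ we have $F\geq\widehat F$, so the integral of $|W|/(z^2F)$ over this interval tends to zero with $\tau$.
We can therefore choose $\kappa=\kappa(\tau)\to0$ so that
$$
\int_{z_0}^{z_1}\frac{W}{z^2F}\,dz=\int_{z_0}^{z_1}\frac{W_0}{z^2F_0}\,dz=t_0(z_0)-t_0(z_1).
$$
The function $t$ defined by \eqref{end} then tends uniformly to $t_0$ as $\tau\to0$, and so is positive for small $\tau$.
It satisfies $t(z_1)=a_1/z_1$, and hence agrees near $z_1$ with the function $a/z$ of the branch.
We have obtained two ends, joined by the cylinder \eqref{ring}.

Finally, let $K>\sup|\ddot a|$ and set $\rho=\zeta(s)(a_1+s+Ks^2)+(1-\zeta(s))a(s)$.
Here $0\leq\zeta\leq1$ is a cutoff function equal to $1$ near $0$ and supported where \eqref{ring} holds.
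Then $h=ds^2+\rho^2d\theta^2$ is smooth, $\rho\geq a$, and
\begin{equation}\label{slack}
\rho(0)=a(0),\qquad \rho(s)>a(s)\quad\mbox{for small }s\neq0 .
\end{equation}

\subsection{The first eigenvalue}
Let $M$ be the union of $\Omega$, the M\"obius bands and the ring.
It is a compact surface with a smooth pair $(d\mu,h)$, a short map $\varphi=(u_1,u_2,u_3)\colon M\to\R^3$ and a generalized metric $G$.
Apart from $G_{\mathrm{sing}}$, the coefficients of $G$ are bounded, and $G_{\mathrm{sing}}$ involves only derivatives along a circle.
Hence $\E(u,v)=\langle G,du\odot dv\rangle$, where $\odot$ is the symmetric product, makes sense for Lipschitz functions $u,v$.
Put
$$
Q(u,v)=\E(u,v)-\int_Muv\,d\mu,\qquad Q(u)=Q(u,u).
$$
We integrate by parts, using \eqref{eigen}, \eqref{eigenring} and the vanishing of $F$ on the cores of the M\"obius bands.
This gives $Q(u_i,v)=0$ for every Lipschitz function $v$.
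In particular, $\varphi$ is centered. Since $\varphi$ is isometric on the range of $G$, we also get
\begin{equation}\label{nogap}
\int_M\|\varphi\|^2d\mu=\sum_i\E(u_i,u_i)=\langle G,h\rangle .
\end{equation}

\begin{Lemma}\label{gap}
If $\varepsilon$ is small, then $Q(u)\geq0$ for every Lipschitz function $u$ with $\int_Mu\,d\mu=0$.
Equality holds only if $u$ is a linear combination of $u_1,u_2,u_3$.
\end{Lemma}

\begin{proof}
On an end, write $u=zv$. Since $F'=-mz$,
$$
F(\partial_zu)^2-mu^2=Fz^2(\partial_zv)^2+\partial_z(Fzv^2).
$$
Integrating, and dropping the nonnegative terms that contain $\partial_\theta u$, we obtain
\begin{equation}\label{ground}
Q(u)\geq Q_\Omega(u)+\sum_{\mathrm{ends}}\iint Fz^2(\partial_zv)^2dz\,d\theta,
\end{equation}
where
$$
Q_\Omega(u)=\int_\Omega\Bigl(\frac12|du|^2-u^2\Bigr)dA-\frac{\sin^2\varepsilon}{2\cos\varepsilon}\int_{\partial\Omega}u^2d\theta .
$$
This form depends on $\varepsilon$, but not on the choice of the ends.

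\smallskip\noindent
{\em Claim.}\quad If $\varepsilon$ is small, then $Q_\Omega(u)>0$ for every nonzero $u\in H^1(\Omega)$ which is orthogonal in $L^2(\Omega)$ to $1,x_1,x_2,x_3$.

\smallskip
Fix a small $r_0$ and use polar coordinates around a point of $Z\cup\{q\}$.
Integrating $\partial_ru$ from $r$ to $r'$, applying the Cauchy-Schwarz inequality and averaging over $r'\in[r_0,2r_0]$, we get
\begin{equation}\label{log}
\int u(r,\theta)^2d\theta\leq C\,|\log r|\,\|u\|^2_{H^1(\Omega)},\qquad\varepsilon\leq r\leq r_0,
\end{equation}
with $C$ independent of $\varepsilon$.
Suppose that the claim fails along a sequence $\varepsilon\to0$, for functions $u_\varepsilon$ with $\int_\Omega u_\varepsilon^2=1$.
From $Q_\Omega(u_\varepsilon)\leq0$ and \eqref{log} with $r=\varepsilon$, we obtain $\limsup\int_\Omega|du_\varepsilon|^2\leq2$.
By \eqref{log} again, the integral of $u_\varepsilon^2$ over $\{\varepsilon\leq r\leq r_1\}$ is $O(r_1^2|\log r_1|)$, uniformly in $\varepsilon$.
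Hence a subsequence converges weakly in $H^1_{\mathrm{loc}}$ away from the punctures and, after extension by zero, strongly in $L^2(\widetilde S)$.
The two points over $q$ are removable for $H^1$, so the limit $u$ lies in $H^1(\widetilde S)$.
It is orthogonal to $1,x_1,x_2,x_3$ and satisfies $\int u^2=1$ and $\int|du|^2\leq2$.
This contradicts Lemma \ref{cover} and proves the claim.

\smallskip
Now suppose that $\int_Mu\,d\mu=0$, that $Q(u)\leq0$, and that $u$ is not in the span of the $u_i$.
The functions $1,u_1,u_2,u_3,u$ are linearly independent and mutually $Q$-orthogonal, so $Q\leq0$ on their five-dimensional span.
This span contains a function $f\neq0$ whose restriction to $\Omega$ is orthogonal to $1,x_1,x_2,x_3$.
By \eqref{ground} and the claim, $f=0$ on $\Omega$ and $\partial_z(f/z)=0$ on each end.
Thus $f=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{counterexample}}
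Let $n=2$, and let $\varepsilon$ be as in Lemma \ref{gap}.
The lemma gives $\lambda_1(G)\geq1$.
By \eqref{nogap} and Proposition \ref{equality}, $\lambda_1(G)=1$, and $\varphi$ and $G$ are solutions attaining equality in \eqref{weak}.

Let $\psi=(v_i)$ be any inflated map. Lemma \ref{gap} and shortness give
$$
\int_M\|\psi\|^2d\mu\leq\sum_i\E(v_i,v_i)\leq\langle G,h\rangle,
$$
and both inequalities must be equalities.
By the first, $\psi=A\varphi$ for a linear map $A\colon\R^3\to l^2$.
By the second, $\psi$ is isometric on $\Omega$.
The vectors tangent to $S^2$ at points of $\pi(\Omega)$ fill an open subset of $\R^3$, so $A$ is an isometry.
In view of \eqref{fold}, $\psi$ is not differentiable on the cores of the M\"obius bands. This proves (i) and the uniqueness.

Let $G'$ be an absolutely continuous solution to Problem \ref{dual}, scaled so that $\lambda_1(G')=1$.
Then $\varphi$ and $G'$ attain equality in \eqref{weak}.
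By \eqref{slack} and Proposition \ref{equality} (i), (iii), near the central circle of the ring we have $G'=f\,\partial_s\otimes\partial_s\,ds\,d\theta$ with $0\leq f\in L^1$.
By Proposition \ref{equality} (ii), $\partial_s(f\partial_s\varphi)=-\varphi$ in the sense of distributions.
Testing with $\xi(s)(e^{i\theta},0)$ and $\xi(s)(0,1)$, we find that the $\theta$-average $\bar f$ of $f$ satisfies
$$
\frac{d}{ds}(\bar f\dot\gamma)=-\gamma .
$$
So $\bar f\dot\gamma$ is continuous, and so is its norm $\bar f$.
Since $\dot z(0)=0$, the second component of this equation gives $\bar f\dot z=-\int_0^sz=\Phi_2=|\Phi|\dot z$.
Hence $\bar f=|\Phi|$ for $s\neq0$. But $|\Phi|$ jumps from $b$ to $2b$ at $s=0$. This contradiction proves (ii).

For $n\geq3$, normalize $d\mu$ and take the product of $(M,d\mu,h)$ with any $(n-2)$-dimensional triple $(M',d\mu',h')$.
Let $V$ and $V'$ be the values of $\Var$ for the factors.
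A short map $\psi$ on the product satisfies
$$
\var(\psi)=\int_{M'}\var(\psi(\cdot,y))\,d\mu'(y)+\var\Bigl(\int_M\psi(x,\cdot)\,d\mu(x)\Bigr)\leq V+V',
$$
and direct sums of maps show that $V+V'$ is the supremum.
So if $\psi$ is inflated, its slices $\psi(\cdot,y)$ are inflated up to translation, and (i) follows.

Let $\widehat G$ solve Problem \ref{dual} on the product, with $\lambda_1(\widehat G)=1$.
By Theorem \ref{main} (i) below, $\langle\widehat G,h\oplus h'\rangle=V+V'$.
The push-forwards $G_1$, $G_2$ of $\widehat G$ to the factors have $\lambda_1\geq1$, and $\langle G_1,h\rangle+\langle G_2,h'\rangle=V+V'$.
By \eqref{weak}, $\langle G_1,h\rangle=V$, and $G_1$ is a solution on $M$.
If $\widehat G$ were absolutely continuous, so would be $G_1$. This proves (ii).
\qed

\section{Nadirashvili-type theorem}

We return to an arbitrary triple $(M,d\mu,h)$.

\begin{Theorem}\label{main}
Let $M$ be a compact manifold with a smooth volume element $d\mu$ of total volume one and a Riemannian metric $h$.
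\begin{enumerate}
\item[(i)] Problems \ref{primal} and \ref{dual} have solutions. Their optimal values are $\Var(d\mu,h)$ and $\Lambda_1(d\mu,h)$, and
$$
\Var(d\mu,h)\cdot\Lambda_1(d\mu,h)=1 .
$$
\item[(ii)] If $\varphi$ is any inflated map and $G$ is any solution to Problem \ref{dual}, then $\varphi$ consists of first eigenfunctions of $G$ and is isometric on the range of $G$, in the sense of Proposition \ref{equality}.
\item[(iii)] If $\dim M\leq2$, there is an inflated map with values in $\R^{m(M)}$.
\end{enumerate}
\end{Theorem}

The idea is to maximize $\lambda_1$ over larger and larger polytopes of smooth positive definite metrics, where the maximizers are automatically regular.
For such a metric we write $\E_{g^*}(u)=\int_M|du|^2_{g^*}d\mu$.

\begin{Lemma}\label{polytope}
Let $g_1^*,\dots,g_k^*$ be smooth positive definite metrics on $T^*M$.
Let $g^*$ maximize $\lambda_1$ over their convex hull, and put $\lambda=\lambda_1(g^*)$.
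Then there is a map $\varphi\colon M\to\R^N$ by first eigenfunctions of $-\Delta_{(d\mu,g^*)}$, with $N$ at most the multiplicity of $\lambda$, such that
$$
\var(\varphi)=\frac1\lambda,\qquad\int_M(g_j^*,\varphi^*h_{\R^N})\,d\mu\leq1\quad(1\leq j\leq k).
$$
\end{Lemma}

\begin{proof}
Let $E$ be the first eigenspace, and let $\mathcal C\subset\R^k$ be the convex hull of the compact set
$$
\bigl\{(\E_{g_1^*}(u),\dots,\E_{g_k^*}(u))\bigm| u\in E,\ \|u\|_{L^2}=1\bigr\}.
$$
We claim that $\mathcal C$ meets $\{y\mid y_j\leq\lambda\mbox{ for all }j\}$.
If not, the two sets are strictly separated by a linear function $\sum t_jy_j$, where necessarily $t_j\geq0$ and we may assume $\sum t_j=1$.
The metric $\tilde g^*=\sum t_jg_j^*$ then satisfies
\begin{equation}\label{separate}
\E_{\tilde g^*}(u)>\lambda\quad\mbox{for all }u\in E\mbox{ with }\|u\|_{L^2}=1 .
\end{equation}
For $0<\tau<1$, let $u_\tau$ be a first eigenfunction of $(1-\tau)g^*+\tau\tilde g^*$ of unit norm.
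By the maximality of $g^*$,
$$
(1-\tau)\E_{g^*}(u_\tau)+\tau\,\E_{\tilde g^*}(u_\tau)\leq\lambda .
$$
As $\E_{g^*}(u_\tau)\geq\lambda$, it follows that $\E_{\tilde g^*}(u_\tau)\leq\lambda$ and $\E_{g^*}(u_\tau)\leq\lambda/(1-\tau)$.
Along a sequence $\tau\to0$, $u_\tau$ converges weakly in $H^1$ and strongly in $L^2$ to a function $u$ of unit norm and mean zero.
It satisfies $\E_{g^*}(u)\leq\lambda$ and $\E_{\tilde g^*}(u)\leq\lambda$.
The first inequality says that $u\in E$, and then the second contradicts \eqref{separate}.

Thus there are unit vectors $v_\alpha\in E$ and weights $c_\alpha\geq0$ of sum one with $\sum_\alpha c_\alpha\E_{g_j^*}(v_\alpha)\leq\lambda$ for all $j$.
Diagonalizing, write $\lambda^{-1}\sum_\alpha c_\alpha v_\alpha\otimes v_\alpha=\sum_{i=1}^Nu_i\otimes u_i$ in $E\otimes E$, with $N\leq\dim E$.
The map $\varphi=(u_1,\dots,u_N)$ has the required properties.
\end{proof}

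\begin{proof}[Proof of Theorem \ref{main}]
Choose smooth positive definite metrics $g_1^*=h^*/n$, $g_2^*$, $g_3^*,\dots$ with $\int_M(g_j^*,h)\,d\mu=1$, which are $C^0$-dense among the continuous positive semidefinite metrics with this normalization.
Let $\bar g_k^*$ maximize $\lambda_1$ over the convex hull of $g_1^*,\dots,g_k^*$; it exists by upper semicontinuity.
The numbers $\lambda^{(k)}=\lambda_1(\bar g_k^*)$ are positive and nondecreasing, and they are bounded by \eqref{weak}.
Their limit $\lambda$ satisfies $\lambda\leq\Lambda_1(d\mu,h)$.
Let $G$ be a weak-$*$ limit of a subsequence of $\bar g_k^*d\mu$. Then
\begin{equation}\label{limitG}
\langle G,h\rangle=1,\qquad\lambda_1(G)\geq\lambda .
\end{equation}

Let $\varphi_k\colon M\to\R^{N_k}\subset l^2$ be the maps given by Lemma \ref{polytope}.
We show that they subconverge after suitable rotations.
Let $f_1,f_2,\dots$ be an orthonormal basis of the functions of mean zero in $L^2(d\mu)$, consisting of eigenfunctions of $-\Delta_{(d\mu,h^*)}$ with eigenvalues $0<\sigma_1\leq\sigma_2\leq\cdots$.
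Write $\varphi_k=\sum_jf_j\,v_{k,j}$ with $v_{k,j}\in\R^{N_k}$.
The inequality of Lemma \ref{polytope} for $g_1^*$ reads
\begin{equation}\label{tail}
\sum_j\sigma_j\|v_{k,j}\|^2\leq n .
\end{equation}
By the Gram-Schmidt process, we may compose $\varphi_k$ with an orthogonal transformation of $\R^{N_k}$ so that $v_{k,j}\in\R^j\subset l^2$ for every $j$.
After passing to a subsequence, $v_{k,j}$ converges for each $j$.
Since $\sigma_j\to\infty$, \eqref{tail} shows that $\varphi_k$ converges strongly in $L^2(M;l^2)$, and weakly in $H^1(M;l^2)$, to a centered map $\varphi$.
In particular, $\var(\varphi)=1/\lambda$.

By weak lower semicontinuity, for every $j$,
$$
\int_M(g_j^*,\varphi^*h_{l^2})\,d\mu\leq1=\int_M(g_j^*,h)\,d\mu .
$$
As $\varphi^*h_{l^2}$ is integrable, density gives $\int_M(g^*,h-\varphi^*h_{l^2})\,d\mu\geq0$ for all continuous $g^*\geq0$.
Hence $\varphi^*h_{l^2}\leq h$ almost everywhere, and $\varphi$ is short.

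By \eqref{limitG}, $\varphi$ and $G$ attain equality in \eqref{weak}.
They are therefore solutions, with optimal values $1/\lambda$ and $\lambda$.
In particular $\Lambda_1(d\mu,h)\leq\lambda$, and (i) follows.
Consequently every pair of solutions attains equality in \eqref{weak}, and Proposition \ref{equality} gives (ii).
If $\dim M\leq2$, then $N_k\leq m(M)<\infty$ for all $k$, so $\varphi$ takes values in $\R^{m(M)}$. This is (iii).
\end{proof}

Nayatani's theorem is the case $U=M$ of the first part of the next corollary.
The second part shows that a.e.\ isometry and finite dimension require no regularity of the metric.

\begin{Corollary}\label{elliptic}
Let $G$ be a solution to Problem \ref{dual}, and let $\varphi$ be any inflated map.
\begin{enumerate}
\item[(i)] If $G$ is smooth and positive definite on an open set $U$, then $\varphi|_U$ is a smooth isometric immersion, and $-\Delta_{(d\mu,G)}\varphi=\lambda_1(G)\varphi$ on $U$.
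\item[(ii)] If $G\geq c\,h^*d\mu$ for some $c>0$, then $\varphi^*h_{l^2}=h$ almost everywhere, and the image of $\varphi$ lies in a finite-dimensional subspace.
\end{enumerate}
\end{Corollary}

\begin{proof}
In both cases $\varphi$ is isometric almost everywhere on the set in question, by Proposition \ref{equality} (i), (iii).
In case (i), the components $u_i$ are weak solutions of the stated elliptic equation.
The interior estimates $\|u_i\|_{H^k(U')}\leq C_k\|u_i\|_{L^2(U)}$, $U'\Subset U$, are square-summable in $i$, so $\varphi$ is smooth on $U$.

In case (ii), Proposition \ref{equality} (ii) applies to the components of $\varphi$ in any orthonormal basis of $l^2$.
It gives $c\int_M|du|_{h^*}^2d\mu\leq\lambda_1(G)\int_Mu^2d\mu$ for all $u=\langle\varphi,e\rangle$, $e\in l^2$.
By Rellich's theorem, these functions form a finite-dimensional space.
\end{proof}

The restriction $n\geq2$ in Theorem \ref{counterexample} is necessary.

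\begin{Corollary}\label{circle}
If $M=S^1$, then every solution to Problem \ref{dual} is smooth and positive, and every inflated map is a smooth isometric immersion.
\end{Corollary}

\begin{proof}
Let $h=ds^2$ and $d\mu=m\,ds$. Let $\varphi$ and $G$ be solutions, with $\lambda_1(G)=1$.
By Theorem \ref{main} (ii), $d_G\varphi=T\,ds$ with $\|T\|=1$ $\nu$-almost everywhere, and $(T\nu)'=-m\varphi$.
Hence $T\nu=\Phi\,ds$ for a $C^1$-map $\Phi$, and $\nu=\|\Phi\|\,ds$.

Suppose that $\Phi(s_0)=0$. Then $\|\Phi\|\leq C|s-s_0|$.
By logarithmic cutoff, the inequality $\var(v)\leq\int\|\Phi\|v'^2ds$ extends to the Lipschitz functions $v$ on the interval obtained by cutting $S^1$ at $s_0$.
A nonconstant component $u$ of $\varphi$ attains equality.
Let $v'=|u'|$ on the interval.
Then $|v(s)-v(s')|\geq|u(s)-u(s')|$, with strict inequality when $s$ and $s'$ are near the two endpoints.
So $\var(v)>\var(u)=\int\|\Phi\|v'^2ds$, a contradiction.

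Thus $\Phi$ has no zero, and $(\varphi,\Phi)$ solves the smooth system $\varphi'=\Phi/\|\Phi\|$, $\Phi'=-m\varphi$.
\end{proof}

\section{Inflation dimension}

The dimension of a map into $l^2$ is that of the closed affine span of its image.

\begin{Definition}
Let $\infldim(d\mu,h)$ be the least dimension of an inflated map with respect to $(d\mu,h)$.
Its supremum over all smooth pairs $(d\mu,h)$ is the \emph{inflation dimension} $\infldim(M)$.
\end{Definition}

\begin{Remark}
The definition in \cite{Nayatani} admits only smooth inflated maps, and assigns the value $\infty$ when there is none.
That invariant is at least as large as ours, and it is infinite for the surface of Section \ref{examples}.
\end{Remark}

Let $\Gamma=(V,E)$ be a finite connected simple graph with vertex weights $s>0$ of sum one and edge lengths $l>0$.
A map $v\colon V\to l^2$ is \emph{feasible} if $\|v(x)-v(y)\|\leq l(xy)$ for all edges $xy$.
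It is \emph{optimal} if it maximizes the variance $\var_s(v)$ among the feasible maps.
The \emph{rotational dimension} $\rotdim(\Gamma)$ of \cite{GHW2} is the maximum over $(s,l)$ of the least dimension of an optimal map.
We write $\Gamma\subset M$ if $\Gamma$ is embedded in $M$ with smooth regular arcs as edges.

\begin{Theorem}\label{graph}
For every compact manifold $M$,
$$
\infldim(M)=\sup_{\Gamma\subset M}\rotdim(\Gamma).
$$
\end{Theorem}

\begin{proof}
Suppose first that $\infldim(M)=d<\infty$.
Let $\Gamma\subset M$, let $(s,l)$ be given, and let $v\colon V\to\R^N$ be optimal.
Extend $v$ to $\Gamma$ so that each edge is mapped smoothly and monotonically onto a line segment, and so that the extension is constant near each vertex.
Using a partition of unity, extend it further to a smooth map $f\colon M\to\R^N$.
Fix a Riemannian metric $h_0$ and put $h_k=f^*h_{\R^N}+k^{-1}h_0$.
Then $f$ is short for $h_k$, and the $h_k$-length of the edge $xy$ is at most $l(xy)+o(1)$.

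Choose smooth volume elements $d\mu_k$ converging weakly to $\sum_xs(x)\delta_x$.
Let $\varphi_k\colon M\to\R^d$ be inflated with respect to $(d\mu_k,h_k)$.
These maps are centered and short for $h_1$, so a subsequence converges uniformly to a map $\varphi$.
Its restriction to $V$ is feasible, and
$$
\var_s(\varphi|_V)=\lim\var_{\mu_k}(\varphi_k)\geq\lim\var_{\mu_k}(f)=\var_s(v).
$$
So $\varphi|_V$ is optimal, and $\rotdim(\Gamma)\leq d$.

Conversely, suppose that $\rotdim(\Gamma)\leq d$ for all $\Gamma\subset M$.
Let $(d\mu,h)$ be given, and let $\varphi$ be an inflated map.
Choose increasing finite sets $X_k\subset M$ with dense union, and probability measures $\mu_k$ on $X_k$ converging weakly to $d\mu$.
Join each pair of points of $X_k$ by a minimizing geodesic.
Two such geodesics meet in finitely many points and arcs.
So, after subdivision, their union is a graph $\Gamma_k\subset M$ whose vertex set contains $X_k$.
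Give the edges their Riemannian lengths, and choose positive vertex weights $s_k$ within $1/k$ of $\mu_k$ in total variation.

Let $v_k$ be an optimal map for $\Gamma_k$ with values in $\R^d$.
The restriction of $\varphi$ to the vertices is feasible, so $\var_{s_k}(v_k)\geq\var_{s_k}(\varphi)$.
The image of $v_k$ has diameter at most three times that of $M$. It follows that
$$
\liminf\var_{\mu_k}(v_k)\geq\var(\varphi).
$$
The map $v_k|_{X_k}$ is $1$-Lipschitz for the distance of $h$, and it extends, coordinate by coordinate, to a $\sqrt d$-Lipschitz map $M\to\R^d$.
After translation, a subsequence of these extensions converges uniformly to a map $\psi$.
This map is $1$-Lipschitz on $\bigcup_kX_k$, hence short, and $\var(\psi)\geq\var(\varphi)$.
After centering, $\psi$ is an inflated map into $\R^d$.
\end{proof}

\begin{Corollary}\label{values}
If $\dim M\geq3$, then $\infldim(M)=\infty$.
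If $M$ is a compact surface with $\chi=\chi(M)<0$, then
$$
\Bigl\lfloor\frac{5+\sqrt{49-24\chi}}{2}\Bigr\rfloor\leq\infldim(M)\leq5-\chi .
$$
Moreover, the following values are exact:
$$
\begin{array}{c|cccccccc}
M & S^1 & S^2 & \R P^2 & T^2 & \mbox{\rm Klein} & \chi=-1 & \chi=-2 & \chi=-3\\ \hline
\infldim(M) & 2 & 3 & 5 & 6 & 5 & 6 & 7 & 8
\end{array}
$$
\end{Corollary}

\begin{proof}
For the complete graph $K_N$ with equal weights and equal lengths, the optimal maps are the regular simplices.
Hence $\infldim(M)\geq N-1$ whenever $K_N\subset M$.
Every $K_N$ embeds in $M$ if $\dim M\geq3$, and $K_3\subset S^1$.
For a surface, $K_N\subset M$ with $N=\lfloor(7+\sqrt{49-24\chi})/2\rfloor$, except for the Klein bottle, where $N=6$ \cite{Ringel}.
The upper bounds follow from Theorem \ref{main} (iii), $m(S^1)=2$ and \eqref{mult}.
The two bounds agree in the cases listed.
\end{proof}

In particular, the bound $\infldim(d\mu_h,h)\leq6$, obtained in \cite{Nayatani} for flat metrics on $T^2$, holds in our sense for every pair $(d\mu,h)$ on $T^2$, and it cannot be lowered.

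\end{document}
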